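\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\HK}{\mathrm{HK}}
\newcommand{\sphere}{\mathbb S^3}
\newcommand{\pair}{(\sphere,\HK)}
\newcommand{\Compl}[1]{E(#1)}
\newcommand{\MCG}[1]{\mathcal{MCG}(#1)}
\newcommand{\Sym}{\mathcal{MCG}(\sphere,\HK)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Shat}{\widehat\Sigma}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Symmetry without twists]{Infinite symmetry without twists for handlebody-knots and Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

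\begin{abstract}
A handlebody-knot of genus at most two has an infinite symmetry group only if it admits a twist along a sphere or a torus. In higher genus, fibrations give further symmetries of infinite order. We show that there is a third source. For every $g\geq 12$ we construct a handlebody-knot of genus $g$ whose symmetry group is infinite cyclic and contains no non-trivial symmetry of either kind. For every $g\geq 6$ the same construction gives a strongly irreducible Heegaard splitting of genus $g$ of a closed hyperbolic $3$-manifold whose Goeritz group is infinite cyclic, generated by a pseudo-Anosov map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a subpolyhedron $X$ of a manifold $M$, let $\MCG{M,X}$ be the group of isotopy classes of homeomorphisms of the pair $(M,X)$. If $\HK\subset\sphere$ is a handlebody, then $\Sym$ is the \emph{symmetry group} of the handlebody-knot $\pair$. If $M=V\cup_\Sigma W$ is a Heegaard splitting, then $\MCG{M,V}$ is its \emph{Goeritz group}. This paper is about the question of what can make these groups infinite.

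Let $S$ be the surface $\partial\HK$ or $\Sigma$. There are two standard ways to produce elements of infinite order.
\begin{itemize}
\item Suppose a sphere or a torus meets $S$ in a possibly empty family of parallel circles. The Dehn twist along it, in the direction of the circles, preserves $S$ and restricts to a product of Dehn twists about disjoint curves. We call it a \emph{twist}.
\item Suppose a submanifold fibers over the circle and meets $S$ in fibers, each of which is an essential subsurface of $S$. Flowing once around the bundle gives a symmetry that acts by the monodromy on these fibers and trivially on the rest of $S$. We call it a \emph{rotation}. Open books are the basic example.
\end{itemize}

For knots, an infinite symmetry group always contains a twist of infinite order, by Johannson's finiteness theorem \cite{Joh:79}. The same is true in genus two, where Funayoshi-Koda \cite{FunKod:20}, building on Koda \cite{Kod:15}, prove that the group is finite unless the handlebody-knot is trivial or toroidal. Their theorem is the starting point for the computations of symmetry groups by Wang \cite{Wan:21} and Koda-Ozawa-Wang \cite{KodOzaWan:25}. Much less is known in higher genus.

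For Heegaard splittings, the question of when the Goeritz group is finite was raised by Minsky \cite{Gor:07}. The group is finite if the Hempel distance is large (Namazi \cite{Nam:07}), and distance four suffices (Johnson \cite{Joh:10}); see the preprint of Zou \cite{Zou:23} for distance three. If the distance is at most one, there is a twist of infinite order \cite{Nam:07,JohRub:13}. Infinite Goeritz groups at distance two are constructed by Johnson-Rubinstein \cite{JohRub:13}, Johnson \cite{Joh:11} and Iguchi-Koda \cite{IguKod:20}, in each case by means of reducible mapping classes. Johnson-Rubinstein describe the periodic and reducible elements for strongly irreducible splittings of hyperbolic manifolds, and leave the pseudo-Anosov case open. Pseudo-Anosov elements do occur for stabilized splittings \cite{JohRub:13} and for an irreducible splitting found by Long \cite{Lon:90}.

These results suggest an analogue of Johannson's theorem: the group should be finite unless it contains a twist or a rotation of infinite order. We show that this fails in both settings.

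\begin{theorem}\label{intro:handlebody_knots}
For every $g\geq 12$ there is a handlebody-knot $\pair$ of genus $g$ with the following properties.
\begin{enumerate}
\item The exterior $\Compl\HK$ is $\partial$-irreducible and atoroidal.
\item $\Sym$ is infinite cyclic.
\item There are disjoint nine-holed spheres $\Sigma_+,\Sigma_-\subset\partial\HK$, not homotopic to each other in $\HK$, and a symmetry that is pseudo-Anosov on each of them and the identity on the rest of $\partial\HK$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{intro:heegaard}
For every $g\geq 6$ there is a closed hyperbolic $3$-manifold $M$ of Heegaard genus $g$ with a genus $g$ splitting $M=V\cup_\Sigma W$ that has the following properties.
\begin{enumerate}
\item The boundary of any essential disk or annulus of $V$ essentially intersects the boundary of any essential disk or annulus of $W$. In particular, the splitting is strongly irreducible.
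\item $\MCG{M,V}$ is infinite cyclic. Its generator is isotopic to the identity of $M$ and is pseudo-Anosov on $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{intro:no_twists}
The infinite groups in Theorems \ref{intro:handlebody_knots} and \ref{intro:heegaard} contain no non-trivial twist and no non-trivial rotation.
\end{corollary}

We know of no earlier example of an infinite Goeritz group without reducible elements of infinite order. The bounds on the genus are not claimed to be sharp.

Both theorems come from one observation. If two meridian disks on opposite sides of a surface meet in a single point, then compressing along either of them gives the same surface up to isotopy. We arrange six disks in a cycle in which neighbors meet once. Going around the cycle gives a loop of surfaces, and hence a symmetry (Section \ref{sec:hexagon}). To see that it is pseudo-Anosov, we iterate Behrstock's inequality \cite{Beh:06} along a chain of subsurfaces, in the manner of Clay-Leininger-Mangahas \cite{ClaLeiMan:12}. In Section \ref{sec:disks} we locate every essential disk and annulus along this chain. The outermost arc argument used there is of the kind applied to projections of disk sets by Li \cite{Li:12} and Masur-Schleimer \cite{MasSch:13}. The symmetry groups are computed in Section \ref{sec:symmetries}, where a theorem of Myers \cite{Mye:93} is used to pass from a surface to a handlebody-knot.

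\section{Preliminaries}\label{sec:prelim}

Manifolds are compact, orientable and piecewise linear. A curve in a surface is \emph{essential} if it is neither null-homotopic nor peripheral. Isotopies of a surface may move its boundary. An annulus in a $3$-manifold is \emph{essential} if it is incompressible and not boundary parallel; it is allowed to be $\partial$-compressible. We use freely that a homeomorphism of a handlebody that is the identity on the boundary is isotopic to the identity relative to the boundary.

Let $\Sigma$ be a closed surface of genus at least two or a nine-holed sphere. A \emph{domain} is a subsurface $Y\subset\Sigma$, other than a pair of pants, that is cut off by one essential separating curve. We write $\partial Y$ for this curve. Two domains \emph{overlap} if their curves intersect essentially.

A \emph{system} is a non-empty union of disjoint essential curves and proper arcs, in $\Sigma$ or in a domain containing $Y$. A system $u$ \emph{cuts} $Y$ if it cannot be isotoped off $Y$. If so, put $u$ in minimal position with $\partial Y$. The essential components of $u\cap Y$ then form a subset $\pi_Y(u)$ of diameter at most one in the arc and curve graph of $Y$. For $u,v$ cutting $Y$ we set
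\[d_Y(u,v):=\operatorname{diam}\big(\pi_Y(u)\cup\pi_Y(v)\big).\]

\begin{lemma}[\textbf{\cite{MasMin:99}, \cite{MasMin:00}, \cite{Beh:06}}]\label{lm:projections}
There are a constant $C\geq 2$ and a non-decreasing function $\kappa$ with $\kappa(0)=1$, both depending only on the topological type of $\Sigma$, such that the following hold.
\begin{enumerate}
\item If two systems $u,v$, in $\Sigma$ or in a domain containing $Y$, cut $Y$ and meet in at most $k$ points, then $d_Y(u,v)\leq\kappa(k)$.
\item If $Y,Y'$ overlap and a multicurve $u$ cuts $Y$ with $d_Y(u,\partial Y')\geq C$, then $u$ cuts $Y'$ and $d_{Y'}(u,\partial Y)\leq C$.
\item Given multicurves $u,v$, only finitely many isotopy classes of domains $Y$ satisfy $d_Y(u,v)\geq C$.
\item A pseudo-Anosov map of a domain has unbounded orbits in its arc and curve graph.
\end{enumerate}
\end{lemma}

Here (2) is Behrstock's inequality. We fix
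\[K:=C+2\kappa(2)+2.\]

\begin{lemma}\label{lm:generic_handlebody}
Let $U$ be a handlebody of genus at least two and $\delta\subset\partial U$ an essential curve. There is a homeomorphism $\psi$ of $\partial U$, acting trivially on $H_1(\partial U;\Z_2)$, such that $\psi(\delta)$ has intersection number at least $10$ with each boundary curve of each essential disk or annulus of $U$.
\end{lemma}
\begin{proof}
The curve graph contains vertices arbitrarily far from the set of meridians of $U$ \cite[Theorem 2.7]{Hem:01}. The mapping classes acting trivially on $H_1(\partial U;\Z_2)$ form a subgroup of finite index, so the orbit of $\delta$ under this subgroup is coarsely dense. Thus $\psi(\delta)$ can be taken as far from the meridians as we wish. An essential annulus of $U$ is disjoint from an essential disk, namely the one obtained by $\partial$-compressing it. Finally, curves at large distance have large intersection number.
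\end{proof}

We also need three results on $3$-manifolds.

\begin{lemma}[\textbf{\cite{Kob:88}, \cite{Hem:01}}]\label{lm:tori}
Let $V\cup_\Sigma W$ be a strongly irreducible Heegaard splitting of a closed manifold that contains an incompressible torus. Then some incompressible torus meets both $V$ and $W$ in essential annuli.
\end{lemma}

\begin{lemma}[\textbf{\cite{Mye:93}}]\label{lm:myers}
Any non-empty union of disjoint proper arcs in a handlebody of positive genus is homotopic, relative to its endpoints, to a union of disjoint arcs whose exterior is irreducible and $\partial$-irreducible and contains no essential annulus or torus.
\end{lemma}

\begin{lemma}[\textbf{\cite{McC:06}}]\label{lm:multitwists}
Suppose a homeomorphism of a $3$-manifold $X$ restricts on $\partial X$ to a product of non-zero powers of Dehn twists about disjoint, pairwise non-isotopic essential curves. Then each of these curves bounds a disk in $X$ or cobounds an annulus in $X$ with another one.
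\end{lemma}

\section{A hexagon of compressions}\label{sec:hexagon}

We treat two cases at once. The \emph{planar case} leads to Theorem \ref{intro:handlebody_knots}, and the \emph{closed case} to Theorem \ref{intro:heegaard}.

\subsection{Six curves}
In the torus $T=\mathbb R^2/(3\Z)^2$, let $D_i$ and $E_i^0$ be the horizontal and the vertical circle through the point $(i,i)$. The index $i\in\{1,2,3\}$ is read modulo $3$. These two circles divide a small round disk centered at $(i,i)$ into four quadrants. We modify the disk as follows.
\begin{itemize}
\item In the planar case, remove an open disk from each of the north-east, north-west and south-west quadrants.
\item In the closed case, add one handle to the north-east quadrant and $g_i-1$ handles to the south-west quadrant, where $(g_1,g_2,g_3)=(g-4,2,2)$.
\end{itemize}
Denote the modified disk by $Z_i$ and the modified torus by $\Shat$. Each of the circles $D_i,E_i^0$ cuts $Z_i$ into two \emph{halves}. Neither half is a disk, and at least one has negative Euler characteristic. Also
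\begin{equation}\label{eq:euler}
\chi(Z_1)\leq\chi(Z_2)\leq\chi(Z_3).
\end{equation}

Let $\varphi$ be a homeomorphism of $\Shat$ that is the identity outside the interiors of the $Z_i$ and acts trivially on each $H_1(Z_i;\Z_2)$. Put
\[E_i:=\varphi(E_i^0),\qquad \alpha_i:=D_i\cap Z_i,\qquad \beta_i:=E_i\cap Z_i,\]
with $\alpha_i,\beta_i$ transverse, and let $L_i$ be the distance from $\alpha_i$ to $\beta_i$ in the arc and curve graph of $Z_i$. Take $K$ and $\kappa$ for the nine-holed sphere in the planar case, and for the closed surface of genus $g$ in the closed case. We choose $\varphi$ on $Z_1,Z_2,Z_3$ in turn to be a suitable power of a pseudo-Anosov map, so that
\begin{equation}\label{eq:large}
L_1\geq 10K,\qquad L_k>\kappa(|\alpha_i\cap\beta_i|)+2K\quad\text{for } 1\leq i<k\leq 3.
\end{equation}
This is possible by Lemma \ref{lm:projections}(4). Note that $D_i$ meets $E_k$ in exactly one point whenever $i\neq k$ (Fig.\ \ref{fig:model}, left).

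\subsection{The ambient manifold}
Let $N$ be obtained from $\Shat\times[-1,1]$ by attaching $2$-handles along the curves $D_i\times\{1\}$ and $E_i\times\{-1\}$. The surface $\Shat=\Shat\times\{0\}$ divides $N$ into two sides $\widehat V$ and $\widehat W$, in which the $D_i$ and the $E_i$, respectively, bound disks. These disks cut each side into three \emph{chambers}. A chamber has the form $R\times I$, where $R$ consists of a piece of $\Shat$ and copies of two of the disks. The surface $R$ is the union of a half of some $Z_i$, a half of $Z_{i+1}$, and an annulus between them. Let $\delta\subset R$ be the core of this annulus.

In the planar case each $R$ is a pair of pants, and we put $M:=N$.

In the closed case we obtain a closed manifold $M$ by gluing a handlebody to each of the six components of $\partial N$, and we enlarge the sides and the chambers accordingly. Each chamber is now a handlebody $U$ with $\partial U=R$. Fix disjoint curves $m_1,\dots,m_g\subset\Shat$, one around each added handle. By Lemma \ref{lm:generic_handlebody} the gluing can be chosen so that every chamber satisfies the following.
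\begin{itemize}
\item[(G1)] The curve $\delta$ has intersection number at least $10$ with each boundary curve of each essential disk or annulus of $U$.
\item[(G2)] The kernel of $H_1(R;\Z_2)\to H_1(U;\Z_2)$ is spanned by the curves $m_t$ lying in $R$ if $U\subset\widehat V$, and by the curves $\varphi(m_t)$ lying in $R$ if $U\subset\widehat W$.
\end{itemize}

\subsection{The loop}
For $n\in\Z$ put $c_n:=D_n$ if $n$ is even and $c_n:=E_n$ if $n$ is odd, and let $\Delta_n$ be the disk bounded by $c_n$. This sequence has period six. The curve $c_n$ meets $c_{n+1}$ once, misses $c_{n+2}$, and passes through $Z_n$ but through no other $Z_i$.

Let $\Sigma_n\subset M$ be the surface obtained by compressing $\Shat$ along $\Delta_n$. It contains two copies of $\Delta_n$, its \emph{caps}. It is a nine-holed sphere or a closed surface of genus $g$, and it has two sides $V_n,W_n$, coming from $\widehat V,\widehat W$.

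A regular neighborhood of $\Delta_n\cup\Delta_{n+1}$ is a ball meeting $\Shat$ in a one-holed torus. The surfaces $\Sigma_n$ and $\Sigma_{n+1}$ agree outside this ball, and each meets the ball in a disk. Hence there is a homeomorphism
\[\theta_n\colon (M,V_n,W_n)\to(M,V_{n+1},W_{n+1})\]
supported in the ball. We choose these maps so that $\theta_{n+6}=\theta_n$. The disk in $\Sigma_n$ consists of the two caps and a strip along $c_{n+1}$. The disk in $\Sigma_{n+1}$ consists of the two caps and a strip along $c_n$. This gives the following rule, up to isotopy.
\begin{itemize}
\item[$(*)$] The map $\theta_n$ fixes the part of $\Shat$ away from $c_n\cup c_{n+1}$. It takes a strand in $\Sigma_n$ that crosses $c_{n+1}$ to a strand in $\Sigma_{n+1}$ that runs from cap to cap along $c_n$. The same holds for $\theta_n^{-1}$, with $n$ and $n+1$ exchanged.
\end{itemize}

Put $(\Sigma,V,W):=(\Sigma_0,V_0,W_0)$ and
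\[\hat f:=(\theta_5\theta_4\theta_3\theta_2\theta_1\theta_0)^{-1},\qquad f:=\hat f|_\Sigma .\]
Then $\hat f$ preserves $V$ and $W$, is the identity near $\partial M$, and is isotopic to the identity of $M$.

From now on we regard the $\Sigma_n$, $n\in\Z$, as distinct copies, and identify all of them with $\Sigma$ by means of the maps $\theta_n$. We do the same for their sides.

\begin{definition}
Let $Y_n\subset\Sigma$ be the domain given by $Z_{n+2}\subset\Sigma_n$. Let $x_n\subset\Sigma$ be the curve obtained in $\Sigma_n$ by joining the two arcs $c_{n-1}$ and $c_{n+1}$ across the caps.
\end{definition}

By construction $f(Y_n)=Y_{n+6}$ and $f(x_n)=x_{n+6}$. By $(*)$, the domain $Y_n$ is also $Z_{n+2}\subset\Sigma_{n+1}$, and the curve $x_n$ is both $c_{n+1}\subset\Sigma_{n-1}$ and $c_{n-1}\subset\Sigma_{n+1}$. In particular, $x_n$ bounds a disk in $V$ if $n$ is odd, and in $W$ if $n$ is even.

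\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,font=\footnotesize]
\draw[dashed] (.4,.4) rectangle (3.6,3.6);
\foreach \k in {1,2,3}{
 \draw (.4,\k)--(3.6,\k) node[right]{$D_{\k}$};
 \draw (\k,.4)--(\k,3.6) node[above]{$E_{\k}$};}
\foreach \k in {1,2,3}{
 \filldraw[fill=gray!20] (\k,\k) circle (.33);
 \node at (\k,\k) {$Z_{\k}$};}
\begin{scope}[shift={(5,.5)}]
\draw[dashed] (.4,0)--(.4,3) (3.6,0)--(3.6,3);
\draw (.4,1)--(3.6,1) node[right]{$x_{n-1}$};
\draw (.4,2)--(3.6,2) node[right]{$x_{n+1}$};
\draw (1,0)--(1,3) node[above]{$c_{n+1}$};
\draw (2,0)--(2,3) node[above]{$c_{n-1}$};
\filldraw[fill=gray!20] (1,1) circle (.42);
\filldraw[fill=gray!20] (2,2) circle (.42);
\filldraw[fill=gray!20] (3.48,0) arc (0:180:.48) -- cycle;
\filldraw[fill=gray!20] (2.52,3) arc (180:360:.48) -- cycle;
\node at (1,1) {$Y_{n-1}$};
\node at (2,2) {$Y_n$};
\node at (3,.2) {$Z_n^-$};
\node at (3,2.79) {$Z_n^+$};
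\draw[very thick] (.4,0)--(3.6,0) (.4,3)--(3.6,3);
\end{scope}
\end{tikzpicture}
\caption{The surfaces $\Shat$ (left) and $\Sigma_n$ (right). Opposite dashed sides are identified, and the caps are attached along the thick lines.}
\label{fig:model}
\end{figure}

We thus have the following picture of $\Sigma_n$ (Fig.\ \ref{fig:model}, right). It is a sphere with four pieces inserted: the domains $Y_{n-1}$ and $Y_n$, and, at the poles, the halves $Z_n^\pm$ into which $c_n$ cuts $Z_n$. The curves $x_{n-1}$ and $x_{n+1}$ are circles of latitude through $Y_{n-1}$ and $Y_n$, respectively. The arcs $c_{n+1}$ and $c_{n-1}$ run from pole to pole through $Y_{n-1}$ and $Y_n$, respectively. By $(*)$,
\begin{equation}\label{eq:bands}
\begin{aligned}
Y_{n+1}&=Z_n^+\cup Z_n^-\cup(\text{a strip along }c_{n+1}),\\
Y_{n-2}&=Z_n^+\cup Z_n^-\cup(\text{a strip along }c_{n-1}).
\end{aligned}
\end{equation}

\begin{lemma}[\textbf{Configuration}]\label{lm:configuration}
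The following hold for every $n$.
\begin{enumerate}
\item $Y_n$ is disjoint from each of $Y_{n+1}$, $x_{n-1}$ and $x_{n+2}$.
\item Each of $x_n,x_{n+1}$ has intersection number two with $\partial Y_n$. Inside $Y_n$ they are the arcs $\alpha_{n+2},\beta_{n+2}$ in some order. Outside $Y_n$ they cross once.
\item $\partial Y_{n+1}$ has intersection number four with $\partial Y_{n-1}$. Two of the resulting arcs of $\partial Y_{n+1}$ lie in $Y_{n-1}$ and are parallel to $x_n\cap Y_{n-1}$. Exactly one of the other two meets $x_{n+1}$. The complement of $Y_{n-1}\cup Y_{n+1}$ is isotopic to $Y_n$.
\item $Y_n$ overlaps $Y_{n+2}$ and $Y_{n+3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (1), (2) and (3) can be read off from the picture of $\Sigma_n$ and its translates, once we know that there are no bigons. Among the four complementary regions of $x_{n+1}\cup\partial Y_n$, two are halves of $Y_n$ and the other two contain $Z_n^+$ and $Z_n^-$. So none is a disk. The same argument applies to $x_n$ in $\Sigma_{n+1}$. The curves $\partial Y_{n-1}$ and $\partial Y_{n+1}$ have four two-sided complementary regions. Again two are halves of $Y_{n-1}$ and the other two contain $Z_n^\pm$. The remaining two regions are the rectangle $Y_{n-1}\cap Y_{n+1}$ and the union of $Y_n$ with a collar.

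The first part of (4) follows from (3). For the second, use geodesic representatives and suppose $\partial Y_n$ and $\partial Y_{n+3}$ do not cross. The curve $\partial Y_{n+3}$ crosses $\partial Y_{n+1}$, which lies outside $Y_n$, so $\partial Y_{n+3}$ lies outside $Y_n$. Likewise $\partial Y_n$ crosses $\partial Y_{n+2}$, and so lies outside $Y_{n+3}$. Hence $Y_n$ and $Y_{n+3}$ are disjoint. But by \eqref{eq:bands} both contain $Z_{n+2}^\pm$, and one of these halves contains a curve that is essential in $Y_n$. This is a contradiction.
\end{proof}

By Lemma \ref{lm:configuration}(2) we have $d_{Y_n}(x_n,x_{n+1})=L_{n+2}$. Lemma \ref{lm:projections}(1) and \eqref{eq:large} give $L_k>L_i+2K$ for $1\leq i<k\leq 3$. In particular every $L_i$ is at least $10K$.

\begin{definition}
A multicurve $u$ is \emph{early at $n$} if it cuts $Y_n$ and $d_{Y_n}(u,x_n)\leq K$. It is \emph{late at $n$} if it cuts $Y_n$ and $d_{Y_n}(u,x_{n+1})\leq K$.
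\end{definition}

If $u$ is early and $v$ is late at $n$, then
\begin{equation}\label{eq:early_late}
|d_{Y_n}(u,v)-L_{n+2}|\leq 2K,\qquad\text{so}\qquad d_{Y_n}(u,v)\geq 8K.
\end{equation}
In particular $u$ and $v$ intersect essentially, and no multicurve is both early and late at $n$.

\begin{lemma}[\textbf{Order}]\label{lm:order}
A multicurve that is early at $n$ is early at every $m\geq n+2$. One that is late at $n$ is late at every $m\leq n-2$. The domains $Y_n$ are pairwise non-isotopic, and $Y_n,Y_m$ can be made disjoint only if $|n-m|=1$.
\end{lemma}
\begin{proof}
For $j=2,3$ we have
\begin{equation}\label{eq:boundaries}
d_{Y_n}(\partial Y_{n+j},x_{n+1})\leq 2,\qquad d_{Y_{n+j}}(\partial Y_n,x_{n+j})\leq 2.
\end{equation}
For $j=2$ this holds because the curves are disjoint. For $j=3$, insert $\partial Y_{n+2}$ between the first pair of curves and $\partial Y_{n+1}$ between the second pair. All the projections are defined by Lemma \ref{lm:configuration}.

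If $u$ is early at $n$, then $d_{Y_n}(u,\partial Y_{n+j})\geq 9K-2\geq C$. By Lemma \ref{lm:projections}(2) and \eqref{eq:boundaries}, $u$ cuts $Y_{n+j}$ and $d_{Y_{n+j}}(u,x_{n+j})\leq C+2\leq K$. Every integer greater than one is a sum of twos and threes, so the first assertion follows. The second is symmetric. Finally, $\partial Y_n$ is early at $n+2$ and at $n+3$ by \eqref{eq:boundaries}. It therefore cuts $Y_m$ for every $m\geq n+2$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lm:pseudo_anosov}
Finitely many of the curves $\partial Y_n$ fill $\Sigma$, and $f$ is pseudo-Anosov.
\end{lemma}
\begin{proof}
Let $u$ be an essential curve. If it cuts neither $Y_{-1}$ nor $Y_1$, then it is isotopic into $Y_0$ by Lemma \ref{lm:configuration}(3). It then cuts $Y_0$, or else it is $\partial Y_0$ and cuts $Y_2$. So $u$ cuts $Y_n$ for some $n$ with $-1\leq n\leq 2$. Since $\partial Y_{n-2}$ is early and $\partial Y_{n+2}$ is late at $n$, the curve $u$ meets one of them. This proves the first assertion.

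Suppose $f^k(u)=u$ for some $k>0$. One of $d_{Y_n}(u,x_n)$ and $d_{Y_n}(u,x_{n+1})$ is at least $5K$. In the first case, $d_{Y_m}(u,x_m)\geq 5K$ for all $m=n+6kj$. For $j\geq 1$ the curve $x_n$ is early at $m$, so $d_{Y_m}(u,x_n)\geq 4K$. This contradicts Lemma \ref{lm:projections}(3). In the second case argue in the same way with $x_{n+1}$ and $j\leq-1$. Thus no non-zero power of $f$ fixes a curve, and $f$ is pseudo-Anosov.
\end{proof}

\section{Essential disks and annuli}\label{sec:disks}

In this section disks have their boundary in $\Sigma$, and annuli are considered only in the closed case.

\begin{lemma}[\textbf{Dichotomy}]\label{lm:dichotomy}
Let $A$ be an essential disk or annulus, in $V$ if $n$ is even and in $W$ if $n$ is odd.
\begin{enumerate}
\item $\partial A$ is early at $n-1$ or late at $n$.
\item If $A$ is a disk whose boundary misses $Y_n$ and has intersection number two with $\partial Y_{n-1}$, then $\partial A$ is isotopic to $x_{n-1}$.
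\end{enumerate}
\end{lemma}
\begin{proof}
We work in $\Sigma_n$ and write $x,x',Y,Y'$ for $x_{n-1},x_{n+1},Y_{n-1},Y_n$. The side containing $A$ is $\widehat V$ or $\widehat W$ cut along $\Delta_n$. It consists of three chambers in a row, separated by disks $\Delta,\Delta'$ with boundaries $x,x'$.

A copy of $\Delta$ or $\Delta'$ in the surface $R$ of a chamber is called a \emph{spot}. The middle chamber has one spot from each disk, and each end chamber has a single spot. Every spot $s$ is adjacent to a half $Y_s\subset R$ of $Y$ or $Y'$. No disk in $R$ contains $Y_s$. In the closed case no annulus in $R$ contains $Y_s$ either, and the boundary of $Y_s$ is isotopic to $\delta$.

Put $\partial A$ in minimal position with each of $x,x',\partial Y,\partial Y'$, pushing any component parallel to $\partial Y$ or $\partial Y'$ out of that domain. Then remove the circles of $A\cap(\Delta\cup\Delta')$ by an isotopy. The remaining arcs are called \emph{chords}, and they cut $A$ into \emph{pieces}. A component of $\partial A\cap(Y\cup Y')$ is \emph{free} if it misses $x\cup x'$, and \emph{short} if it meets $x\cup x'$ at most twice. Since $\kappa(2)+1\leq K$, statement (1) follows once we find a short component.

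\step{Claim.} \emph{Let $P$ be a piece that is a disk with at most two chords, and suppose $\partial P$ contains no free component. Then $P$ has two chords, and the two arcs of $\partial P\cap\Sigma$ are the sides of a \emph{band}: a rectangle in $\Sigma$ that meets $x\cup x'$ exactly in its two ends, each end joining the endpoints of a chord.}
\smallskip

Let $s$ be a spot of the chamber containing $P$. Every component of $\partial P\cap Y_s$ contains an endpoint of a chord, so there are at most four components. Hence $\partial P$ meets a parallel copy of the boundary of $Y_s$ in at most eight points. It follows that $\partial P$ bounds a disk $\Omega\subset R$. In the closed case this is by (G1), and in the planar case it holds because $R$ is incompressible in the chamber.

If a spot $s$ is disjoint from $\partial P$, then so is $Y_s$. Such a spot cannot lie in $\Omega$, since $Y_s$ cannot. Now remove the spots from $\Omega$. If $P$ has no chord, we obtain a disk in $\Sigma$ bounded by $\partial A$. If it has one chord, we obtain a bigon between $\partial A$ and $x\cup x'$. If it has two, we obtain two bigons or a band. Only the band is possible, and the claim follows.

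\step{Case 1: $A$ is a disk, or some chord cuts a disk off $A$.}
Some piece is a disk with at most one chord. By the claim there is a free component.

\step{Case 2: $A$ is an annulus without chords.}
Then $A$ lies in one chamber. If there is no free component, $\partial A$ misses every $Y_s$. By (G1), $A$ is parallel to an annulus in $R$. This annulus contains no $Y_s$, and hence no spot. So $A$ is parallel into $\Sigma$, a contradiction.

\step{Case 3: $A$ is an annulus cut by the chords into rectangles.}
We may assume that there is no free component, so every piece has a band. There are no bigons, so any arc of $\partial A$ inside a band runs from one end to the other.

Call an arc $\eta$ of $x$ or $x'$ \emph{clean} if it joins the endpoints of a chord and its interior misses $\partial A$. Let $\eta^*$ be the complementary closed arc of the same circle; it contains all points of $\partial A$ on that circle. The circle is separating and meets both components of $\partial A$, so there are at least four such points, and $\eta^*$ is not clean. The two ends of a band are disjoint. Hence a band with an end $\eta^*$ has its other end on the other circle, and lies in the middle chamber.

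An outermost chord in $\Delta$ or $\Delta'$ gives a clean arc. Of the two pieces at this chord, the one in an end chamber must have this arc as an end of its band. The other end of that band is then clean too. Now follow the pieces around $A$.

Suppose all the bands have clean ends. Then they fit together to form an annulus in $\Sigma$ bounded by $\partial A$. A clean arc spans this annulus and, together with its chord, bounds a $\partial$-compressing disk for $A$. By irreducibility $A$ is parallel into $\Sigma$, a contradiction.

So we reach a clean arc $\eta$, say in $x$, with a band ending in $\eta$ on one side of $x$ and a band $B$ ending in $\eta^*$ on the other. The band $B$ lies in the middle chamber. Every arc of $\partial A$ leaving $x$ on that side lies in $B$, and so runs to $x'$. A non-short component of $\partial A\cap Y$ would contain an arc from $x$ to $x$ in each half of $Y$. Hence all components of $\partial A\cap Y$ are short. There is at least one of them. Otherwise the arc $x\cap Y$ would lie in $\eta$ or in $\eta^*$, and a half of $Y$ would lie inside the corresponding band. This proves (1).

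\smallskip
Under the hypotheses of (2), $\partial A\cap(Y\cup Y')$ is a single arc. If $A$ had a chord, two of its pieces would have just one chord, and the claim would give two free components. So $A$ lies in one chamber. Its boundary meets each $Y_s$ in at most one arc, and therefore bounds a disk in $R$, as in the proof of the claim. This disk contains a spot, because $A$ is essential. It contains no copy of $\Delta'$, because $\partial A$ misses $Y'$. Thus it contains exactly one spot, a copy of $\Delta$, and $\partial A$ is isotopic to $x$.
\end{proof}

The dichotomies for the two sides interlock, which gives the main estimate.

\begin{theorem}\label{teo:separation}
Let each of $A\subset V$ and $A'\subset W$ be an essential disk or annulus. Then there is an $n$ at which one of $\partial A,\partial A'$ is early and the other is late.
\end{theorem}
\begin{proof}
Put $u_n:=\partial A$ for even $n$ and $u_n:=\partial A'$ for odd $n$. By Lemma \ref{lm:dichotomy}, each $u_n$ is early at $n-1$ or late at $n$. Suppose the theorem fails. If $u_n$ is late at $n$, then $u_{n+1}$ is not early at $n$, so it is late at $n+1$. If $u_n$ is early at $n-1$, then $u_{n-1}$ is not late at $n-1$, so it is early at $n-2$.

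Starting from $u_0$, we find that $\partial A$ is late at every even $n\geq 0$ or early at every odd $n<0$. By Lemma \ref{lm:order}, the curve $x_0$ is early at every even $n\geq 0$ and late at every odd $n<0$. In both cases $d_{Y_n}(\partial A,x_0)\geq 8K$ for infinitely many $n$, contradicting Lemma \ref{lm:projections}(3).
\end{proof}

\section{Symmetry groups}\label{sec:symmetries}

A \emph{meridian} of $V$ or $W$ is an essential curve of $\Sigma$ that bounds a disk there. By Theorem \ref{teo:separation}, no curve is a meridian of both sides. Let $\Gamma$ be the group of mapping classes of $\Sigma$, orientation-preserving or not, that preserve or exchange the two sets of meridians.

\begin{theorem}\label{teo:rigidity}
The group $\Gamma$ is infinite cyclic. The subgroup that preserves each of the two sets of meridians is generated by $f$.
\end{theorem}
\begin{proof}
Let $\psi\in\Gamma$.

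\step{Claim 1: there is an integer $j$ with $\psi(Y_m)=Y_{m+3j}$ for all $m$.}
Fix $m$. The curves $\psi(x_m)$ and $\psi(x_{m+1})$ are meridians of opposite sides. Let $n$ be given by Theorem \ref{teo:separation} for this pair, and put $Y:=\psi^{-1}(Y_n)$. Let $Y_m$ and $Y_n$ be copies of $Z_i$ and $Z_k$, where $i,k\in\{1,2,3\}$. By \eqref{eq:early_late},
\begin{equation}\label{eq:transported}
|d_Y(x_m,x_{m+1})-L_k|\leq 2K,\qquad d_Y(x_m,x_{m+1})\geq 8K.
\end{equation}
We apply Lemmas \ref{lm:projections}(1) and \ref{lm:configuration}(2). If $\partial Y_m$ cuts $Y$, then $d_Y(x_m,x_{m+1})\leq 2\kappa(2)$. If $Y$ lies outside $Y_m$, then $d_Y(x_m,x_{m+1})\leq\kappa(1)$. Both bounds contradict \eqref{eq:transported}, so $Y\subset Y_m$ up to isotopy.

It follows that $L_k-2K\leq\kappa(|\alpha_i\cap\beta_i|)$, so $k\leq i$ by \eqref{eq:large}. Then $\chi(Y)\leq\chi(Y_m)$ by \eqref{eq:euler}. The connected surface between $\partial Y$ and $\partial Y_m$ is therefore an annulus, and $Y=Y_m$. Now \eqref{eq:transported} reads $|L_i-L_k|\leq 2K$, so $k=i$.

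Thus $\psi(Y_m)=Y_{\sigma(m)}$, where $\sigma(m)\equiv m \pmod 3$. Since $\psi$ preserves disjointness, Lemma \ref{lm:order} gives $\sigma(m+1)-\sigma(m)=\pm1$. The congruence forces the sign $+$, and the claim follows.

\step{Claim 2: $\psi(x_m)=x_{m+3j}$ for all $m$.}
Put $p:=m+3j$ and $u:=\psi(x_m)$. By Claim 1 and Lemma \ref{lm:configuration}, $u$ misses $Y_{p-2}$ and $Y_{p+1}$, and it has intersection number two with each of $\partial Y_{p-1},\partial Y_p$. By \eqref{eq:boundaries}, $u$ is early at $p$ and late at $p-1$. It therefore fails the conclusion of Lemma \ref{lm:dichotomy}(1) for $n=p$. So $u$ is a meridian of the side to which that lemma applies for $n=p+1$. Lemma \ref{lm:dichotomy}(2) now gives $u=x_p$.

\step{Claim 3: if $j=0$, then $\psi=1$.}
By Lemma \ref{lm:pseudo_anosov}, $\psi$ fixes each curve in a finite filling collection, so it has finite order. Realize it as an isometry of a hyperbolic metric with geodesic boundary, and take all curves to be geodesic.

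The curve $\partial Y_{-1}$ divides $\partial Y_1$ into four arcs. Since $x_1$ is disjoint from $\partial Y_{-1}$, the description of these arcs in Lemma \ref{lm:configuration}(3) holds for the geodesics as well. Just one of the two arcs outside $Y_{-1}$ meets $x_1$, so $\psi$ preserves each of them.

The two arcs inside $Y_{-1}$ border the two components of $Y_{-1}-Y_1$. These components can be isotoped to opposite sides of $x_0$, and each contains a non-separating curve or a component of $\partial\Sigma$. The map $\psi$ preserves each side of $x_0$, because exactly one side contains $Y_1$. Hence $\psi$ preserves both components, and so both arcs.

The isometry $\psi$ therefore fixes $\partial Y_1$ pointwise. It also preserves $Y_1$, so it is the identity.

\smallskip
By Claims 1 and 3, $\psi\mapsto j$ is an injective homomorphism $\Gamma\to\Z$. It sends $f$ to $2$. By Claim 2, $\psi$ preserves each set of meridians if and only if $j$ is even.
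\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:heegaard}]
Consider the closed case. Each of $V=V_0$ and $W\cong W_1$ is a boundary connected sum of three handlebodies, so $M=V\cup_\Sigma W$ is a Heegaard splitting of genus $g$. Statement (1) follows from Theorem \ref{teo:separation} and \eqref{eq:early_late}. Restriction to $\Sigma$ embeds $\MCG{M,V}$ in the subgroup of $\Gamma$ that preserves each set of meridians. By Theorem \ref{teo:rigidity}, $\MCG{M,V}$ is generated by $\hat f$. Together with Lemma \ref{lm:pseudo_anosov}, this gives (2).

It remains to show that $M$ is hyperbolic and has Heegaard genus $g$. In $H_1(\Shat;\Z_2)$ the $D_i$ all represent one class, the $E_i$ all represent one class, and $\varphi(m_t)=m_t$. By (G2), $H_1(M;\Z_2)$ is the quotient of this $(2g+2)$-dimensional space by the span of $g+2$ classes. Its dimension is thus at least $g$, so the Heegaard genus of $M$ is $g$.

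The splitting is strongly irreducible, so $M$ is irreducible by Haken's lemma \cite{CasGor:87}. By (1) and Lemma \ref{lm:tori}, $M$ contains no incompressible torus. A closed Seifert manifold without incompressible tori has Heegaard genus at most two, so $M$ is not Seifert fibered. By the geometrization theorem (see \cite{AscFriWil:15}), $M$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:handlebody_knots}]
Consider the planar case. Embed $T$ in $\sphere$ as a Heegaard torus, so that the horizontal circles bound disks on one side and the vertical circles on the other. Each $E_i$ is isotopic to $E_i^0$ in $T$. Hence the inclusion $\Shat\subset T$ extends to an embedding $N\subset\sphere$.

The closure $G$ of $\sphere-N$ consists of six balls, one for each chamber, and nine $1$-handles passing through the holes of $\Shat$. The north-east and north-west holes of $Z_i$ join the ball just above $D_i$ to the balls on both sides of $E_i$. So $G$ is connected, and it is a handlebody of genus four. The nine curves of $\partial\Sigma$ cut $\partial G$ into six pairs of pants.

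Let $J=\Sigma\times[-1,1]$ be a thin product neighborhood of $\Sigma$ in $N$. Put
\[\Sigma_\pm:=\Sigma\times\{\pm1\},\qquad \mathcal A:=\partial\Sigma\times[-1,1]\subset\partial G.\]
The closure of $N-J$ consists of a copy $V'\supset\Sigma_+$ of $V$ and a copy $W'\supset\Sigma_-$ of $W$. Each is a boundary connected sum of three thickened pairs of pants, and hence a handlebody of genus six.

Choose one pair of pants in $\partial G\cap V'$ and one in $\partial G\cap W'$, and join them by $g-11$ disjoint arcs in $G$ as in Lemma \ref{lm:myers}. Let $Q\subset G$ be the exterior of these arcs, and let $\HK$ be the union of $V'$, $W'$ and the regular neighborhoods of the arcs. Then $\HK$ is a handlebody of genus $6+6+(g-12)=g$, and
\[\Compl\HK=J\cup_{\mathcal A}Q.\]

The group $\pi_1(\HK)$ is the free product of $\pi_1(V')$, $\pi_1(W')$ and a free group. Each of the first two factors is in turn the free product of the groups of three pairs of pants. The eighteen curves of $\partial\mathcal A$ are the boundary curves of these six pairs of pants. We record three consequences.
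\begin{itemize}
\item[(a)] No curve of $\partial\mathcal A$ is null-homotopic in $\HK$, and no two are homotopic in $\HK$.
\item[(b)] $\Sigma_+$ cannot be homotoped into $\Sigma_-$ in $\HK$.
\item[(c)] A curve in $\Sigma_+$ (resp.\ $\Sigma_-$) bounds a disk in $\HK$ if and only if it bounds one in $V'$ (resp.\ $W'$), by Dehn's lemma.
\end{itemize}

\step{Claim 1: $\Compl\HK$ is $\partial$-irreducible and atoroidal, with characteristic submanifold $J$.}
The cores of $\mathcal A$ are essential and pairwise non-parallel in $\partial Q$, and $\mathcal A$ is incompressible in both $J$ and $Q$. No disk in $J$ or $Q$ has boundary crossing the cores exactly once, because the cores separate $\partial J$ and $Q$ is $\partial$-irreducible. So $\mathcal A$ is also $\partial$-incompressible. If $\Compl\HK$ had an essential disk, innermost circle and outermost arc arguments would give one that misses $\mathcal A$. But $\Sigma_\pm$ is incompressible in $J$, and $\partial Q-\mathcal A$ is incompressible in $Q$. Thus $\Compl\HK$ is $\partial$-irreducible.

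Let $F$ be an essential annulus or torus in $\Compl\HK$, isotoped to meet $\mathcal A$ minimally. All arcs and circles of intersection are essential in both surfaces. A component of $F\cap Q$ that meets $\mathcal A$ is thus a rectangle or an annulus. By the choice of $Q$ it is parallel to a surface in $\partial Q$, and this surface meets only one component of $\mathcal A$. Pushing an outermost such component across reduces $F\cap\mathcal A$. Hence $F$ lies in $J$ or in $Q$. So $F$ is an annulus, and it is either isotopic to a vertical annulus in $J$ or parallel to a component of $\mathcal A$. This proves the claim, and with it (1).

\smallskip
By the uniqueness of the characteristic submanifold \cite{Joh:79}, every symmetry can be isotoped to preserve $J$ and its fibration by intervals. It then induces a mapping class of the base $\Sigma$, which lies in $\Gamma$ by (c). This defines a homomorphism
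\[\rho\colon\Sym\to\Gamma.\]
After an isotopy relative to $\partial N$, the map $\hat f$ preserves $J$ and equals $f\times\mathrm{id}$ there. Extended by the identity of $G$, it becomes a symmetry with $\rho(\hat f)=f$. This symmetry is pseudo-Anosov on $\Sigma_\pm$ and is the identity on the rest of $\partial\HK$. Together with (b), this proves (3). By Theorem \ref{teo:rigidity}, statement (2) follows from the next claim.

\step{Claim 2: $\rho$ is injective.}
Suppose $\rho(\psi)=1$. The two sets of meridians are different, so $\psi$ does not exchange $\Sigma_+$ and $\Sigma_-$. We may therefore assume that $\psi$ is the identity on $J$.

By Thurston's hyperbolization theorem, $Q$ is hyperbolic with geodesic boundary. By Mostow rigidity and Waldhausen's theorem \cite{Wal:68}, $\psi|_Q$ is isotopic to an orientation-preserving isometry. This isometry preserves the geodesic representing each core of $\mathcal A$, together with its sides. Four of the six pairs of pants of $\partial G$ persist in $\partial Q$. The isometry preserves each of them and each of their boundary curves. It is thus the identity on them, and hence on $Q$.

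So $\psi|_Q$ is isotopic to the identity, and the isotopy can be chosen to preserve $\mathcal A$. It follows that $\psi|_{\Compl\HK}$ is isotopic to a product of powers of Dehn twists along the components of $\mathcal A$. On $\partial\HK$ this is a product of powers of Dehn twists about the curves of $\partial\mathcal A$, and it extends over $\HK$. By (a) and Lemma \ref{lm:multitwists}, all the exponents vanish. Thus $\psi$ can be isotoped to be the identity on $\Compl\HK$, and then on $\HK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:no_twists}]
Twists and rotations are never pseudo-Anosov on a Heegaard surface, which settles the case of Theorem \ref{intro:heegaard}. In the case of Theorem \ref{intro:handlebody_knots}, a non-trivial symmetry has a non-zero power in common with $\hat f$. Its pseudo-Anosov pieces are therefore exactly $\Sigma_+$ and $\Sigma_-$. A twist has no pseudo-Anosov piece. For a rotation, the fibers lying in $\partial\HK$ are paired by product regions in $\HK$, so each pseudo-Anosov piece is homotopic in $\HK$ to a different one. This is excluded by Theorem \ref{intro:handlebody_knots}(3).
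\end{proof}

\end{document}
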